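# Nonlinear heat flow with measure data on metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the heat flow starting from a finite signed measure on a doubling metric measure space with a Poincaré inequality. The flow is nonlinear in general, and the underlying norms need be neither smooth nor strictly convex. We prove that the solution exists, is unique, and depends continuously on the datum, with a modulus determined by the structure constants. In particular, every such space has a unique nonlinear heat kernel. We deduce that on $\mathrm{CD}(K,N)$ spaces with $N<\infty$ the Wasserstein gradient flow of the entropy is well posed, and stable under measured Gromov–Hausdorff convergence, without the assumption of finite initial entropy.

## 1. Introduction

This paper establishes well-posedness of the Cauchy problem

$$
\begin{cases}\partial_t u\in \operatorname{div}\mathcal A(x,Du)&\text{in } X\times(0,\infty),\\ u(0)=\mu,\end{cases}\tag{1.1}
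$$

where $(X,d,m)$ is a metric measure space, $\mu$ is an arbitrary finite signed measure, and $\mathcal A(x,\cdot)$ is the subdifferential of a convex, positively $2$-homogeneous function. The main example is the heat flow of $X$, that is, the gradient flow of the Cheeger energy $\frac12\int|\nabla f|^2\,dm$.

For data that are functions the theory is well developed. See [OS1] for Finsler manifolds and [AGS1, GM] for general spaces. Under the curvature-dimension condition of [LV, S3], Gigli [G1] proved that the Wasserstein gradient flow of the entropy is unique and stable. It was identified with the heat flow in [AGS1], and stability was extended to noncompact spaces in [GMS]. These theorems all require finite initial entropy, see also [G2, Theorems 3.12 and 3.13], and so they exclude every singular measure. When the flow is linear, it extends to such measures by Wasserstein contraction [AGS2]. Ohta and Sturm [OS2] showed that contraction fails already on non-Euclidean normed spaces. To our knowledge, it has remained open whether the flow on a general $\mathrm{CD}(K,N)$ space is determined by its initial measure, even when that measure is a Dirac mass.

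Uniqueness with measure data is classical for linear parabolic equations [Ar] and for nonnegative solutions of the porous medium equation [Pi]. Existence for the Finsler heat equation in $\mathbb R^n$ is treated in [AIS]. For elliptic equations of $p$-Laplace type, uniqueness with general measures was obtained only recently, by De Filippis, Kuusi and Mingione [DKM] and by Hara [Ha]. Both proofs use strict monotonicity. Without it the elliptic statement is false: Green functions on doubling spaces with a Poincaré inequality need not be unique, even for $p=2$ [BBEZ]. Strict monotonicity is not available under curvature bounds, because $\mathbb R^n$ with any norm is a $\mathrm{CD}(0,n)$ space. We show that the parabolic problem does not need it.

### Measure data problems

**Assumptions.** Let $(X,d)$ be a complete separable geodesic space, not a single point, and let $m$ be a Borel measure that is positive and finite on balls. We assume that there are $R_0\in(0,\infty]$ and constants $C_D,C_P$ such that, for all balls $B$ of radius $r\le R_0$ and all $f\in W^{1,2}(X)$,

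- **(D)** $m(2B)\le C_D\,m(B)$;
- **(P)** $\int_B|f-f_B|^2\,dm\le C_P\,r^2\int_{2B}|\nabla f|^2\,dm$.

Here $|\nabla f|$ is the minimal weak upper gradient. Let $Df:X\to\mathbb R^k$ be the Cheeger differential, recalled in Section 2.2. We consider $F:X\times\mathbb R^k\to[0,\infty)$ such that

- **(F1)** $F(x,\xi)$ is measurable in $x$, and convex and positively $1$-homogeneous in $\xi$;
- **(F2)** $\Lambda^{-1}|\xi|\le F(x,\xi)\le\Lambda|\xi|$ for some $\Lambda\ge1$.

The operator in (1.1) is $\mathcal A(x,\xi)=\partial_\xi\big(\tfrac12F(x,\xi)^2\big)$. It may be multivalued, and it need not be strictly monotone or odd.

**Special cases.** The heat flow of $X$ corresponds to the choice $F(x,Df)=|\nabla f|$. A $\mathrm{CD}(K,N)$ space with $N<\infty$ and full support satisfies (D) and (P) with $R_0=1$ and constants depending only on $K,N$. If $K\ge0$, one can take $R_0=\infty$. See [S3, Ra, HK]. The assumptions also cover sub-Finsler Carnot groups, and uniformly elliptic Finsler structures that are merely measurable and possibly irreversible.

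**Notation.** We write $\mathcal M(X)$ for the finite signed Borel measures, and we identify $f\in L^1(X)$ with $fm$. The bounded Lipschitz norm at scale $\ell>0$ is

$$
[\mu]_\ell=\sup\Big\{\int\phi\,d\mu:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1/\ell\Big\}.
$$

For probability measures, $[\mu-\nu]_\ell\le W_1(\mu,\nu)/\ell$. Narrow convergence means convergence against bounded continuous functions.

**Solutions.** Near $t=0$ we require only a bound in $L^1$.

**Definition 1.** A function $u\in L^2_{loc}((0,\infty);W^{1,2}_{loc}(X))\cap C((0,\infty);L^2_{loc}(X))$ is a *solution* if $M(u):=\sup_{t>0}\|u(t)\|_1<\infty$ and there is a measurable flux $J_u$, with $J_u\in\mathcal A(x,Du)$ a.e., such that

$$
\int\phi\,u(t)\,dm-\int\phi\,u(s)\,dm=-\int_s^t\!\!\int J_u\cdot D\phi\,dm\,d\sigma\tag{1.2}
$$

for all $0<s<t$ and all compactly supported $\phi\in W^{1,2}(X)$. It has *datum* $\mu$ if $\int\phi\,u(t)\,dm\to\int\phi\,d\mu$ as $t\to0$ for all $\phi\in C_c(X)$.

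The central result is the following estimate.

**Theorem 1 (Stability).** *Assume (D), (P), (F1) and (F2). There is a nondecreasing function $\varpi:[0,\infty)\to[0,2]$ with $\varpi(0+)=0$, depending only on $C_D,C_P,\Lambda$, with the following property. If $u,v$ are solutions with data $\mu,\nu$, and $M(u),M(v)\le M$ for some $M>0$, then*

$$
\|u(t)-v(t)\|_1\le M\,\varpi\Big(\frac{[\mu-\nu]_{\sqrt t}}{M}\Big)\qquad\text{for } 0<t\le R_0^2 .
$$

**Theorem 2 (Well-posedness).** *Under the same assumptions the following hold.*

1. *For every $\mu\in\mathcal M(X)$ there is exactly one solution $t\mapsto H_t\mu$ with datum $\mu$. Every solution is of this form.*
2. *$\int H_t\mu\,dm=\mu(X)$ and $\|(H_t\mu-H_t\nu)_+\|_1\le(\mu-\nu)_+(X)$.*
3. *If $\mu_n\to\mu$ narrowly in $\mathcal M(X)$, then $H_t\mu_n\to H_t\mu$ in $L^1(X)$, uniformly in $t\ge t_0$ for each $t_0>0$.*
4. *If $R_0=\infty$ and $\mu(X)=\nu(X)$, then $\|H_t\mu-H_t\nu\|_1\to0$ as $t\to\infty$.*

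**Remark 2.** The nonlinear heat kernel $H_t\delta_x$ is thus well defined, and it is continuous in $x$ with values in $L^1$. If $R_0=\infty$, it describes the large time behaviour of every solution of mass one. In part 3, the positive and negative parts of $\mu_n$ are allowed to cancel in the limit.

### Gradient flow of the entropy

Let $\operatorname{Ent}(fm)=\int f\log f\,dm$, and set $\operatorname{Ent}=+\infty$ on measures that are not absolutely continuous. Let $|\partial\!\operatorname{Ent}|$ be the descending slope in the Wasserstein space $(\mathcal P_2(X),W_2)$.

**Definition 3.** A *gradient flow of the entropy starting from* $\mu\in\mathcal P_2(X)$ is a locally absolutely continuous curve $(\mu_t)_{t>0}$ in $\mathcal P_2(X)$, of finite entropy, such that $\mu_t\to\mu$ narrowly as $t\to0$ and

$$
\operatorname{Ent}(\mu_s)-\operatorname{Ent}(\mu_t)=\frac12\int_s^t\Big(|\dot\mu_\sigma|^2+|\partial\!\operatorname{Ent}|^2(\mu_\sigma)\Big)d\sigma\qquad\text{for } 0<s<t.\tag{1.3}
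$$

**Theorem 3.** *Let $X$ be a $\mathrm{CD}(K,N)$ space with $N<\infty$ and full support.*

1. *Exactly one gradient flow of the entropy starts from each $\mu\in\mathcal P_2(X)$. It is the heat flow $\mu_t=(H_t\mu)\,m$, and $W_2(\mu_t,\mu)\to0$ as $t\to0$.*
2. *Any two such flows satisfy $|\mu_t-\nu_t|(X)\le\varpi\big(W_1(\mu,\nu)/\sqrt t\,\big)$ for $t\le1$, where $\varpi$ depends only on $K,N$. If $K\ge0$, this holds for all $t>0$.*
3. *Let such spaces $X_n$, with fixed $K,N$, converge to $X_\infty$ in the pointed measured Gromov–Hausdorff sense, realized inside a complete separable space $Y$. If $\mu^n\in\mathcal P_2(X_n)$ converge narrowly in $Y$ to $\mu^\infty\in\mathcal P_2(X_\infty)$, then $\mu^n_t\to\mu^\infty_t$ narrowly for every $t>0$.*

For finite $N$, this removes the finiteness of the initial entropy from the uniqueness theorems of [G1, AGS1], and the convergence of the initial entropies from the stability theorems of [G1, GMS]. We make no claim for $N=\infty$ or for data of infinite mass.

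The proof starts from the ratio of two positive solutions, a device which goes back to [DS] and is used for measure data in [DKM, Ha]. By homogeneity, $\int\sqrt{uv}\,dm$ is nondecreasing and bounded, so it is almost constant on some long time window. For a strictly monotone operator this suggests that $u/v$ is almost constant in space. In our setting that implication fails locally. For $F(\xi)=|\xi_1|+|\xi_2|$, the functions $e^{t+x_1}$ and $e^{t+x_2}$ solve the equation in the plane and their mutual dissipation vanishes.

We prove instead that $u/v$ is almost constant *in time*. To do so, we test the difference of the two equations with a truncation at a small level, in the manner of [BM, B+], applied here to a time increment of $\log(u/v)$. The resulting errors are small because the square root of the dissipation is Lipschitz with respect to a time lag between the solutions. The ratio at an early time therefore inherits the spatial continuity of the ratio at a much later time, and it can be tested against the initial data.

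Sections 2 and 3 contain preliminaries and a priori estimates. The time variation of the ratio is estimated in Section 4. Nonnegative solutions are treated in Section 5 and signed ones in Section 6. The theorems are deduced in Section 7.

## 2. Preliminaries

### 2.1. Notation

Constants $C$ depend only on $C_D,C_P,\Lambda$, and subscripts indicate further dependence. An integral without a domain is over $X$ with respect to $m$. We write $T_\gamma(r)=\max\{-\gamma,\min\{r,\gamma\}\}$ and $u^\sigma(t)=u(t+\sigma)$. A flux is fixed for each solution, and $u^\sigma$ carries the shifted flux. Note that

$$
[\mu]_\ell\le[\mu]_{\ell'}\le(\ell/\ell')\,[\mu]_\ell\qquad\text{for }\ell'\le\ell.\tag{2.1}
$$

For $Z\subset X$ put $\phi_{Z,\ell}=(1-\operatorname{dist}(\cdot,Z)/\ell)_+$, with $\phi_{\emptyset,\ell}=0$.

The space $X$ is proper. Fix $o\in X$. By a *cut-off* we mean one of the functions $\eta=\min\{1,(2-d(\cdot,o)/i)_+\}$, $i\in\mathbb N$. *Removing the cut-off* means letting $i\to\infty$, so that $\eta\uparrow1$ and $\|D\eta\|_\infty\to0$.

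### 2.2. Function spaces

By Cheeger's theorem [Ch], there are an integer $k\le C$, a linear map $D:W^{1,2}_{loc}(X)\to L^2_{loc}(X;\mathbb R^k)$, and a measurable family of norms $|\cdot|_x$ on $\mathbb R^k$ such that $|Df|_x=|\nabla f|$ a.e. The map $D$ is local and obeys the Leibniz and chain rules. After a measurable change of basis we may assume that $|\xi|_x\le|\xi|\le\sqrt k\,|\xi|_x$.

The form $\mathcal E(f,g)=\int Df\cdot Dg$ is a strongly local regular Dirichlet form. Its intrinsic distance is comparable to $d$. Indeed, distance functions have bounded differential, and by (D) and (P) every continuous $f$ with $|Df|\le1$ is $C$-Lipschitz locally, hence globally.

### 2.3. The operator

If $b\in\mathcal A(x,\xi)$, then

$$
b\cdot\xi=F(x,\xi)^2,\qquad b\cdot\xi'\le F(x,\xi)F(x,\xi')\ \text{ for all }\xi',\qquad |b|\le\Lambda F(x,\xi).\tag{2.2}
$$

Moreover, $\mathcal A(x,\lambda\xi)=\lambda\mathcal A(x,\xi)$ for $\lambda>0$. The next lemma is our substitute for strict monotonicity.

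**Lemma 4.** *Let $b_i\in\mathcal A(x,\xi_i)$, $n_i=F(x,\xi_i)$ and $G_{ij}=(b_i-b_j)\cdot(\xi_i-\xi_j)$. Then $G_{ij}\ge0$ and*

$$
|b_1\cdot(\xi_1-\xi_2)|\le\min\{n_1,n_2\}\sqrt{G_{12}}+G_{12},\tag{2.3}
$$

$$
|(b_1-b_2)\cdot(\xi_3-\xi_4)|\le G_{13}+G_{14}+G_{23}+G_{24}.\tag{2.4}
$$

*Proof.* By (2.2), $e_{ij}:=n_in_j-b_i\cdot\xi_j\ge0$ and $G_{ij}=(n_i-n_j)^2+e_{ij}+e_{ji}$. We have $b_1\cdot(\xi_1-\xi_2)=n_1(n_1-n_2)+e_{12}$ and $n_1\le\min\{n_1,n_2\}+|n_1-n_2|$. This gives (2.3).

Next, $B_{ij}:=\frac12n_i^2+\frac12n_j^2-b_i\cdot\xi_j=\frac12(n_i-n_j)^2+e_{ij}$ lies in $[0,G_{ij}]$. The product in (2.4) equals $-B_{13}+B_{14}+B_{23}-B_{24}$. ∎

### 2.4. Local regularity

Let $u$ be a solution. Put $a=I$ where $Du=0$, and elsewhere

$$
a=I-\frac{Du\otimes Du}{|Du|^2}+\frac{J_u\otimes J_u}{J_u\cdot Du}.
$$

Then $a$ is symmetric and $a\,Du=J_u$. By (2.2) and (F2) we have $0\le a\le(1+\Lambda^2)I$ and $\det a\ge\Lambda^{-2}$. So $u$ is a local weak solution of the linear equation associated with the forms $\int a(\cdot,t)Df\cdot Dg$, which are uniformly comparable to $\mathcal E$. The mean value, Hölder and Harnack estimates of Sturm [S1, S2], see also [LS], therefore apply. We use them in the following form.

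**Lemma 5.** *There are $c_0,\alpha\in(0,1)$, depending only on $C_D,C_P,\Lambda$, such that every solution $u$ is continuous on $X\times(0,\infty)$ and, for $B=B(x,r)$ with $r\le c_0R_0$ and $t>4r^2$,*

$$
\sup_B|u(t)|\le\frac C{r^2m(B)}\int_{t-4r^2}^t\int_{2B}|u|,\tag{2.5}
$$

$$
|u(x,t)-u(y,t)|\le C\Big(\frac{d(x,y)}r\Big)^\alpha\sup_{2B\times[t-4r^2,t]}|u|\qquad\text{for } y\in B,\tag{2.6}
$$

$$
\sup_Bu(t-2r^2)\le C\inf_Bu(t)\qquad\text{if } u\ge0.\tag{2.7}
$$

The passage from intrinsic balls to $d$-balls is by covering and chaining. The $L^1$ average in (2.5) comes from the $L^2$ average by the usual interpolation.

**Lemma 6.** *Let $u\ge0$ be a solution and $A\ge1$. Then*

$$
u(y,s)\le C_A\,u(x,t)\qquad\text{if } 0<s\le t\le As,\quad t\le AR_0^2,\quad d(x,y)^2\le A(t-s),\tag{2.8}
$$

$$
|u(x,t)-u(y,t)|\le C\Big(\frac{d(x,y)}{\sqrt t}\Big)^\alpha u(x,2t)\qquad\text{if } d(x,y)^2\le t\le R_0^2.\tag{2.9}
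$$

*Proof.* For (2.8) we may assume $s<t$. Divide $[s,t]$ and a geodesic from $y$ to $x$ into $n$ equal parts, where $n$ is the least integer above $2A/c_0^2$. Apply (2.7) $n$ times with $r^2=(t-s)/(2n)$.

For (2.9) put $r=c_0\sqrt t/4$. If $d(x,y)<r$, combine (2.6) with (2.8). Otherwise (2.8) alone suffices. ∎

We shall also use the chain rule in time. Let $u,v$ be solutions, let $\Psi$ be of class $C^2$ near the range of $(u,v)$, and let $\phi\in W^{1,2}\cap L^\infty$ have compact support. Steklov averaging in (1.2) gives

$$
\Big[\int\phi\,\Psi(u,v)\Big]_s^t=-\int_s^t\!\!\int\Big(J_u\cdot D\big(\phi\,\partial_u\Psi\big)+J_v\cdot D\big(\phi\,\partial_v\Psi\big)\Big).\tag{2.10}
$$

## 3. A priori estimates and integrable data

**Proposition 7 (A priori estimates).** *Let $u$ be a solution and $M=M(u)$. Then $u$ has a datum $\mu\in\mathcal M(X)$, and $\int u(t)=\mu(X)$ for all $t>0$. For $t\le R_0^2$ and $\ell>0$,*

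$$
\int_0^t\!\!\int|J_u|\le CM\sqrt t,\qquad [u(t)-\mu]_\ell\le CM\frac{\sqrt t}{\ell}.\tag{3.1}
$$

*If $u\ge0$ and $u\not\equiv0$, then $u>0$ everywhere and, for $t\le R_0^2$,*

$$
\int_{t/2}^t\int\frac{|Du|^2}u\le CM.\tag{3.2}
$$

*Proof.* Let $r=c_0\sqrt t/8$. By (D) we can cover $X$ with balls $B_i$ of radius $r$ such that the balls $4B_i$ have overlap at most $C$. Let $U_i$ be the supremum of $|u|$ over $2B_i\times[t/2,t]$. By (2.5),

$$
\sum_im(B_i)\,U_i\le\frac Ct\sum_i\int_{t/4}^t\int_{4B_i}|u|\le CM.
$$

Use (2.10) with $\phi=\phi_{B_i,r}^2$ and $\Psi=u^2$. Young's inequality gives

$$
\int_{t/2}^t\int_{B_i}|Du|^2\le C\,m(B_i)\,U_i^2.\tag{3.3}
$$

By the Cauchy–Schwarz inequality and summation over $i$, we get $\int_{t/2}^t\int|Du|\le CM\sqrt t$. Summing over dyadic time intervals proves the first bound in (3.1). Applied to the shifts $u^\sigma$, it shows that $J_u$ is integrable on every bounded time interval.

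Removing a cut-off, we see that (1.2) holds for all bounded Lipschitz $\phi$. Hence $u(t)$ has a weak-$*$ limit $\mu\in\mathcal M(X)$ as $t\to0$. Use (1.2) with $\eta\phi$, let $s\to0$, and then remove the cut-off. This gives conservation of mass and the second bound in (3.1).

Now let $u\ge0$ and $u\not\equiv0$. The mass is positive at all times, so (2.8) with large $A$ gives $u>0$. Use (2.10) with $\phi=\phi_{B_i,r}^2$ and $\Psi=\sqrt u$. Young's inequality yields

$$
\int_{t/2}^t\int_{B_i}u^{-3/2}|Du|^2\le C\,m(B_i)\,U_i^{1/2}.
$$

Multiply by $U_i^{1/2}$ and sum over $i$ to obtain (3.2). ∎

**Lemma 8.** *If $u,v$ are solutions, then $t\mapsto\|(u(t)-v(t))_+\|_1$ is nonincreasing. In particular, so are $\|u(t)-v(t)\|_1$ and $\|u_\pm(t)\|_1$.*

*Proof.* Use (2.10) with a cut-off $\eta$ and $\Psi=\beta(u-v)$, where $\beta$ is smooth and convex with $0\le\beta'\le1$. By monotonicity of $\mathcal A$,

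$$
\Big[\int\eta\,\beta(u-v)\Big]_s^t\le\int_s^t\!\!\int(|J_u|+|J_v|)\,|D\eta|.
$$

Let $\beta(r)\to r_+$ uniformly, and then remove the cut-off. ∎

**Lemma 9.** *Let $u_n$ be solutions with $\sup_nM(u_n)<\infty$, and suppose that $u_n(t)\to u(t)$ in $L^1$ for every $t>0$. Then $u$ is a solution.*

*Proof.* By Lemma 8 the convergence is uniform on $[s,\infty)$ for each $s>0$. By (2.5) the $u_n$ are locally uniformly bounded, so they converge in $C([s,t];L^2_{loc})$. By (3.3), applied also to time shifts, a subsequence satisfies $Du_n\rightharpoonup Du$ and $J_{u_n}\rightharpoonup J$ weakly in $L^2_{loc}$.

The pair $(u,J)$ satisfies (1.2), and therefore

$$
\int_s^t\!\!\int\eta\,J\cdot Du=-\frac12\Big[\int\eta u^2\Big]_s^t-\int_s^t\!\!\int u\,J\cdot D\eta .
$$

The same identity holds for $u_n$, so $\iint\eta\,J_{u_n}\cdot Du_n\to\iint\eta\,J\cdot Du$. Let $\Phi=\frac12F^2$, and let $\Phi^*$ be its convex conjugate in $\xi$. Weak lower semicontinuity gives

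$$
\int_s^t\!\!\int\eta\,\big(\Phi(x,Du)+\Phi^*(x,J)-J\cdot Du\big)\le0.
$$

The integrand is nonnegative, so it vanishes. Thus $J\in\mathcal A(x,Du)$ a.e. ∎

**Proposition 10 (Integrable data).** *For each $f\in L^1(X)$ there is a unique solution $S_tf$ with $S_tf\to f$ in $L^1$ as $t\to0$. One has $\|(S_tf-S_tg)_+\|_1\le\|(f-g)_+\|_1$. Every solution satisfies $u(s+t)=S_tu(s)$ for $s,t>0$.*

*Proof.* Uniqueness and the inequality follow from Lemma 8.

Let $f\in L^1\cap L^2$, and let $u$ be the $L^2$ gradient flow [Br], starting at $f$, of the convex lower semicontinuous functional $E(g)=\frac12\int F(x,Dg)^2$. On $L^2(s,t;W^{1,2})$, the functional $\int_s^tE$ is the composition of the bounded linear map $D$ with a continuous convex integral functional. The chain rule for subdifferentials therefore provides a flux satisfying (1.2). Testing with $T_\gamma(u)/\gamma$ and letting $\gamma\to0$ gives $\|u(t)\|_1\le\|f\|_1$. Together with $u(t)\to f$ in $L^2$, this implies convergence in $L^1$. General $f$ are reached by density, using Lemmas 8 and 9.

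Finally, for any solution, $u(s+t)\to u(s)$ pointwise as $t\downarrow0$, and $\|u(s+t)\|_1\le\|u(s)\|_1$. So the convergence holds in $L^1$, and uniqueness gives the last claim. ∎

## 4. Time variation of the ratio

Let $\mathcal S$ be the class of positive solutions of mass at most $1$. It is invariant under $u\mapsto u^\sigma$ for $\sigma\ge0$. For $u,v\in\mathcal S$ put

$$
\xi_u=D\log u,\qquad b_u=J_u/u,\qquad n_u=F(x,\xi_u),\qquad G(u,v)=(b_u-b_v)\cdot(\xi_u-\xi_v).
$$

By homogeneity $b_u\in\mathcal A(x,\xi_u)$, so Lemma 4 applies to these vectors. By (3.2),

$$
\int_s^t\!\!\int u\,n_u^2\le C\big(1+\log(t/s)\big)\qquad\text{for } 0<s<t\le R_0^2.\tag{4.1}
$$

**Lemma 11.** *For $u,v\in\mathcal S$ and $0<s<t\le R_0^2$,*

$$
\int_s^t\!\!\int\sqrt{uv}\;G(u,v)=4\Big[\int\sqrt{uv}\Big]_s^t\le4.\tag{4.2}
$$

*Proof.* By (2.10) with a cut-off $\eta$ and $\Psi=\sqrt{uv}$,

$$
\Big[\int\eta\sqrt{uv}\Big]_s^t=\frac14\int_s^t\!\!\int\eta\sqrt{uv}\;G(u,v)-\frac12\int_s^t\!\!\int\sqrt{uv}\,(b_u+b_v)\cdot D\eta .
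$$

The function $\sqrt{uv}\,(|b_u|+|b_v|)$ is integrable by (4.1), and $G\ge0$. So we can remove the cut-off. ∎

For the rest of this section, fix an integer $L\ge1$ and a time $\tau>0$ with $(L+3)\tau\le R_0^2$. Set

$$
I=[\tau,(L+2)\tau],\qquad I'=[\tau/2,(L+3)\tau].
$$

Choose a smooth function $\zeta(t)$ with values in $[0,1]$, supported in $I'$, such that $\zeta=1$ on $I$ and $|\zeta'|\le4/\tau$. The dissipation in this window is the symmetric quantity

$$
\mathcal D(u,v)=\int_{I'}\!\int\zeta^2\sqrt{uv}\;G(u,v)=-8\int_{I'}\!\int\zeta\zeta'\sqrt{uv},\tag{4.3}
$$

where the second equality comes from (4.2).

**Lemma 12 (Time lag).** *For $u,v\in\mathcal S$ and $h,h'\ge0$,*

$$
\sqrt{\mathcal D(u^h,v^{h'})}\le\sqrt{\mathcal D(u,v)}+C_L\,\frac{h+h'}\tau .
$$

*Proof.* By symmetry and shift invariance of $\mathcal S$, we may assume $h'=0$. For a.e. $t$, apply (2.10) on $[t,t+h]$ with $\Psi=\sqrt u$ and the fixed weight $\phi=\eta\sqrt{v(t)}$. With all functions evaluated at time $t$, this gives

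$$
\int\eta\big(\sqrt{u^hv}-\sqrt{uv}\big)=\int_0^h\!\!\int\sqrt{u^\sigma v}\;b_{u^\sigma}\cdot\Big(\frac\eta4(\xi_{u^\sigma}-\xi_v)-\frac12D\eta\Big)d\sigma.\tag{4.4}
$$

Write $G=G(u^\sigma,v)$. By (2.3),

$$
|b_{u^\sigma}\cdot(\xi_{u^\sigma}-\xi_v)|\le q\sqrt G,\qquad\text{where } q=\min\{n_{u^\sigma},n_v\}+\sqrt G.
$$

By (4.1) and (4.2), uniformly in $\sigma$,

$$
\int_{I'}\!\int\sqrt{u^\sigma v}\;q^2\le\int_{I'}\!\int\Big(u^\sigma n_{u^\sigma}^2+v\,n_v^2+2\sqrt{u^\sigma v}\;G\Big)\le C_L.
$$

Multiply (4.4) by $-8\zeta\zeta'$, integrate in $t$, and remove the cut-off by dominated convergence. By (4.3), the function $y(\sigma)=\mathcal D(u^\sigma,v)$ is locally absolutely continuous and

$$
y'(\sigma)=-2\int_{I'}\!\int\zeta\zeta'\sqrt{u^\sigma v}\;b_{u^\sigma}\cdot(\xi_{u^\sigma}-\xi_v).
$$

The Cauchy–Schwarz inequality gives $|y'|\le C_L\tau^{-1}\sqrt y$. Integrate the resulting bound for $(\sqrt{y+\gamma})'$ and let $\gamma\downarrow0$. ∎

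**Proposition 13.** *Let $u,v\in\mathcal S$, and put $\rho=\log(u/v)$ and $\omega=\min\{u,v\}$. Suppose that $\mathcal D(u,v)\le j^{-2}$ for an integer $j\ge1$. Then there is $s\in[\tau,2\tau]$ such that*

$$
\int\omega(s)\,|\rho(s+L\tau)-\rho(s)|\le C_L\,j^{-1/2}.
$$

*Proof.* Put $h=\tau/j$ and $z=\rho^h-\rho$.

*Step 1. Dissipation between shifts.* For $0\le\sigma\le h$ let

$$
\mathcal G_\sigma=\sum_{f\in\{u^\sigma,v^\sigma\}}\ \sum_{g\in\{u,v,u^h,v^h\}}G(f,g).
$$

Since $\mathcal D(u,u)=\mathcal D(v,v)=0$, Lemma 12 gives $\mathcal D(f,g)\le C_Lj^{-2}$ for each of these eight pairs. By (2.8) with $x=y$, we have $\omega\le Cf$ and $\omega\le Cg$ at all times in $I$. Hence

$$
\int_I\!\int\omega\,\mathcal G_\sigma\le C_L\,j^{-2}.\tag{4.5}
$$

Put $\xi_\omega=D\log\omega$ and $n_\omega=F(x,\xi_\omega)$. Almost everywhere, $(\omega,\xi_\omega)$ equals $(u,\xi_u)$ or $(v,\xi_v)$. So (4.1) gives

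$$
\int_I\!\int\omega\,n_\omega^2\le C_L.\tag{4.6}
$$

*Step 2. Truncation.* Let $\psi=\omega\,T_{1/j}(z)$. For a.e. $t\in I$, the function $\psi(t)$ is locally bounded and belongs to $W^{1,2}_{loc}$, with

$$
D\psi=\psi\,\xi_\omega+\omega\,\mathbf 1_{\{|z|<1/j\}}Dz,\qquad Dz=(\xi_{u^h}-\xi_{v^h})-(\xi_u-\xi_v).
$$

Apply (2.10) on $[t,t+h]$ with $\Psi=\log u-\log v$ and the fixed weight $\phi=\eta\,\psi(t)$. We obtain

$$
\int\eta\,\omega\,z\,T_{1/j}(z)=\int_0^h\!\!\int\big(\eta E_1+\eta E_2+E_3\big)\,d\sigma,
$$

where

$$
\begin{aligned}
E_1&=-\omega\,\mathbf 1_{\{|z|<1/j\}}\,(b_{u^\sigma}-b_{v^\sigma})\cdot Dz,\\
E_2&=\psi\,\big(b_{u^\sigma}\cdot(\xi_{u^\sigma}-\xi_\omega)-b_{v^\sigma}\cdot(\xi_{v^\sigma}-\xi_\omega)\big),\\
E_3&=-\psi\,(b_{u^\sigma}-b_{v^\sigma})\cdot D\eta .
\end{aligned}
$$

By (2.4), (2.3) and the bound $|\psi|\le\omega/j$,

$$
|E_1|\le\omega\,\mathcal G_\sigma,\qquad |E_2|\le\frac{2\omega}j\Big(n_\omega\sqrt{\mathcal G_\sigma}+\mathcal G_\sigma\Big),\qquad |E_3|\le C\big(|J_{u^\sigma}|+|J_{v^\sigma}|\big)|D\eta|.
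$$

Integrate over $t\in I$ and remove the cut-off. The term $E_3$ disappears by (3.1). By (4.5) and (4.6),

$$
\int_I\!\int\omega\,z\,T_{1/j}(z)\le C_L\,h\,j^{-2}=C_L\,\tau j^{-3}.
$$

Now $|z|\le\big(z\,T_{1/j}(z)\big)^{1/2}+j\,z\,T_{1/j}(z)$ and $\int\omega\le1$. Therefore

$$
\int_I\!\int\omega\,|z|\le C_L\,\tau j^{-3/2}.\tag{4.7}
$$

*Step 3. Summation.* For $s\in[\tau,2\tau]$ we have

$$
\rho(s+L\tau)-\rho(s)=\sum_{i=0}^{Lj-1}z(s+ih).
$$

Each time $s+ih$ lies in $I$, and $\omega(s)\le C_L\,\omega(s+ih)$ by (2.8). So (4.7) gives

$$
\frac1\tau\int_\tau^{2\tau}\!\!\int\omega(s)\,|\rho(s+L\tau)-\rho(s)|\,ds\le C_L\cdot Lj\cdot j^{-3/2}.
$$

The claim follows. ∎

## 5. Nonnegative solutions

We first show that two solutions with close data are comparable outside a set of small mass.

**Lemma 14.** *For every $\varepsilon\in(0,1)$ there is $\kappa=\kappa(\varepsilon,C_D,C_P,\Lambda)>0$ with the following property. Let $u,v\in\mathcal S$ have data $\mu,\nu$, and put $w=u+v$. If $t\le R_0^2$ and $[\mu-\nu]_{\sqrt t}\le\varepsilon$, then the set*

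$$
Z_t=\big\{x:\ \min\{u,v\}(x,t)<\kappa\,w(x,2t)\big\}
$$

*satisfies $\int_{Z_t}w(s)\le4\varepsilon$ for all $0<s\le t$.*

*Proof.* Let $Z=\{u(t)<\kappa\,w(2t)\}$, let $R\ge1$, and put $\phi=\phi_{Z,R\sqrt t}$. If $\phi(y)>0$, there is $x\in Z$ with $d(x,y)<R\sqrt t$. Then (2.8) gives

$$
u(y,t/2)\le C_R\,u(x,t)\le C_R\,\kappa\,w(x,2t)\le C_R^2\,\kappa\,w(y,3t).
$$

Hence $\int\phi\,u(t/2)\le2C_R^2\kappa$. By (3.1) and the hypothesis,

$$
\int_Zw(s)\le\int\phi\,d(\mu+\nu)+\frac CR\le2\int\phi\,d\mu+\varepsilon+\frac CR\le4C_R^2\kappa+\varepsilon+\frac CR.
$$

Choose $R$, and then $\kappa$, so that the right-hand side is at most $2\varepsilon$. The same argument applies with $u$ and $v$ interchanged. ∎

**Proposition 15.** *For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,C_D,C_P,\Lambda)>0$ with the following property. Let $u,v\ge0$ be solutions of mass at most $1$ with data $\mu,\nu$. If $t_*\le R_0^2$ and $[\mu-\nu]_{\sqrt{t_*}}\le\delta$, then $\|u(t_*)-v(t_*)\|_1\le\varepsilon$.*

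*Proof.* If one solution vanishes, the other has mass at most $\delta$. So we may assume $u,v\in\mathcal S$. It suffices to prove the bound $C\sqrt\varepsilon$ for $\varepsilon<1$. We keep the notation $\rho,\omega,w$ and put

$$
\theta=\frac{u-v}{u+v}=\tanh\frac\rho2 .
$$

Take $\kappa$ from Lemma 14. We shall fix $\lambda\in(0,\frac12)$ and integers $L$ and $j$, in this order. They depend only on $\varepsilon$ and the structure constants. We then set $\delta=\varepsilon(2L+6)^{-2j^2}$.

*Step 1. Choice of a window.* Let $\tau_i=t_*(2L+6)^{-i}$ for $1\le i\le4j^2$. The intervals $[\tau_i/2,(L+3)\tau_i]$ lie in $(0,t_*]$ and have disjoint interiors. By (4.2), for some $\tau=\tau_i$ we have $\mathcal D(u,v)\le j^{-2}$. By (2.1),

$$
[\mu-\nu]_\ell\le\varepsilon\qquad\text{for all }\ell\ge\sqrt\tau.\tag{5.1}
$$

Take $s\in[\tau,2\tau]$ from Proposition 13, and put $t=s+L\tau\le t_*$. Lemma 14 gives

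$$
\int_{Z_s}w(s)\le4\varepsilon,\qquad\int_{Z_t}w(s)\le4\varepsilon.\tag{5.2}
$$

*Step 2. The later ratio is close to a Lipschitz function.* If $x\notin Z_t$ and $d(x,y)\le\sqrt t$, then by (2.9)

$$
|\theta(x,t)-\theta(y,t)|\le2\,\frac{|u(x,t)-u(y,t)|+|v(x,t)-v(y,t)|}{w(x,t)}\le\frac C\kappa\Big(\frac{d(x,y)}{\sqrt t}\Big)^\alpha .
$$

Fix $\lambda$ so that $C\kappa^{-1}(2\lambda)^\alpha\le\varepsilon$. Put $\ell=\lambda\sqrt t$ and

$$
\phi(x)=\inf_{y\in X}\big\{\theta(y,t)+d(x,y)/\ell\big\}.
$$

Then $-1\le\phi\le\theta(t)\le1$ and $\operatorname{Lip}\phi\le1/\ell$. Points $y$ with $d(x,y)>2\ell$ do not affect the infimum, so $\phi\ge\theta(t)-\varepsilon$ outside $Z_t$. By (5.2),

$$
\int w(s)\,|\theta(t)-\phi|\le10\varepsilon.\tag{5.3}
$$

Fix $L\ge(\lambda\varepsilon)^{-2}$. Then $\ell\ge\sqrt\tau/\varepsilon$, so (3.1) and (5.1) give

$$
\int\phi\,\big(u(s)-v(s)\big)\le[\mu-\nu]_\ell+C\frac{\sqrt s}\ell\le C\varepsilon.\tag{5.4}
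$$

*Step 3. The earlier ratio is close to the later one.* Outside $Z_s$ we have $w(s)\le Cw(2s)\le C\kappa^{-1}\omega(s)$. By (5.2) and Proposition 13,

$$
\int w(s)\,|\theta(t)-\theta(s)|\le8\varepsilon+C_L\kappa^{-1}j^{-1/2}\le9\varepsilon,\tag{5.5}
$$

where $j$ is fixed so that the last inequality holds.

*Step 4. Conclusion.* Since $|u-v|\le w$, the estimates (5.3)–(5.5) yield

$$
\int\theta(s)^2\,w(s)=\int\theta(s)\,\big(u(s)-v(s)\big)\le C\varepsilon.
$$

By Lemma 8 and the Cauchy–Schwarz inequality,

$$
\|u(t_*)-v(t_*)\|_1\le\int|\theta(s)|\,w(s)\le C\sqrt\varepsilon .\qquad∎
$$

## 6. Signed solutions

The reflected integrand $F(x,-\xi)$ satisfies (F1) and (F2) with the same $\Lambda$, and its semigroup is $\check S_tf=-S_t(-f)$. All previous results apply to it.

Let $u$ be a solution and $s,t>0$. By the comparison in Proposition 10,

$$
u_+(s+t)\le S_tu_+(s),\qquad u_-(s+t)\le\check S_tu_-(s).\tag{6.1}
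$$

By conservation of mass it follows that

$$
\|S_tu_+(s)-u_+(s+t)\|_1+\|\check S_tu_-(s)-u_-(s+t)\|_1=\|u(s)\|_1-\|u(s+t)\|_1.\tag{6.2}
$$

The next lemma says that the two signs are far apart whenever little mass is being cancelled.

**Lemma 16.** *Let $u$ be a solution, $R\ge1$ and $s\le R_0^2$. There is $\phi:X\to[0,1]$ with $\operatorname{Lip}\phi\le1/(R\sqrt s)$ such that*

$$
\|u_+(2s)-\phi\,u(2s)\|_1\le C_R\big(\|u(s)\|_1-\|u(4s)\|_1\big).
$$

*Proof.* Put $P(t)=S_tu_+(s)$, $Q(t)=\check S_tu_-(s)$ and $V=\min\{P,Q\}$. At each point one of $u_\pm(s+t)$ vanishes. So (6.1) and (6.2) give

$$
\int V(t)\le\|u(s)\|_1-\|u(4s)\|_1\qquad\text{for } t\le3s.
$$

Let $Z=\{P(2s)\ge Q(2s)\}$ and $\phi=\phi_{Z,R\sqrt s}$. If $\phi(y)>0$, pick $x\in Z$ with $d(x,y)<R\sqrt s$. By (2.8),

$$
Q(y,s)\le C_R\,Q(x,2s)=C_R\,V(x,2s)\le C_R^2\,V(y,3s).
$$

If $\phi(y)<1$, then $y\notin Z$, so $P(y,s)\le CP(y,2s)=CV(y,2s)$. It remains to integrate the inequality

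$$
|u_+(2s)-\phi\,u(2s)|=(1-\phi)\,u_+(2s)+\phi\,u_-(2s)\le(1-\phi)P(s)+\phi\,Q(s).\qquad∎
$$

**Proposition 17.** *Proposition 15 holds, with a smaller $\delta$, for all solutions $u,v$ with $M(u),M(v)\le1$.*

*Proof.* Given $\varepsilon$, let $\delta_0$ be the number from Proposition 15. We shall choose $R\ge2$, then an integer $n\ge1/\varepsilon$, and then $\delta$. Put $L=R^2+2$.

The function $\|u(t)\|_1+\|v(t)\|_1$ is nonincreasing with values in $[0,2]$. So for some $s=t_*L^{-i}$ with $1\le i\le n$, it decreases by at most $2/n$ on $[s,Ls]$. Put $f=u(2s)$, $g=v(2s)$ and $\ell=R\sqrt s$. By (2.1) and (3.1),

$$
[f-g]_\ell\le L^{n/2}\delta+C/R.
$$

Take $\phi$ from Lemma 16 for $u$. For every $\chi:X\to[0,1]$ with $\operatorname{Lip}\chi\le1/\ell$,

$$
\int\chi f_+\le\int\chi\phi f+\frac{C_R}n\le\int\chi\phi\,g+2[f-g]_\ell+\frac{C_R}n\le\int\chi\,g_++2[f-g]_\ell+\frac{C_R}n .
$$

The same holds with $f$ and $g$ interchanged. Split a general test function into its positive and negative parts, and use $f_-=f_+-f$ and $g_-=g_+-g$. This gives

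$$
[f_\pm-g_\pm]_\ell\le\frac CR+\frac{C_R}n+5L^{n/2}\delta .
$$

Choose $R$, $n$ and $\delta$ so that the right-hand side is at most $\delta_0$. Since $\ell^2\le t_*$, Proposition 15 yields

$$
\|S_{\ell^2}f_+-S_{\ell^2}g_+\|_1\le\varepsilon,\qquad\|\check S_{\ell^2}f_--\check S_{\ell^2}g_-\|_1\le\varepsilon.
$$

Finally, $2s+\ell^2=Ls\le t_*$. Apply (6.2) to $u$ and to $v$ on $[2s,Ls]$, and use Lemma 8:

$$
\|u(t_*)-v(t_*)\|_1\le\|u(Ls)-v(Ls)\|_1\le2\varepsilon+2/n\le4\varepsilon.
$$

Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

## 7. Main proofs

*Proof of Theorem 1.* Positive multiples of solutions are solutions, so we may assume $M=1$. Let $\delta(\varepsilon)$ be given by Proposition 17, and define $\varpi(r)=\inf\big(\{2\}\cup\{\varepsilon>0:\ r\le\delta(\varepsilon)\}\big)$. This function has the required properties. ∎

*Proof of Theorem 2.* Every solution has a datum by Proposition 7. Uniqueness follows from Theorem 1 and Lemma 8. For existence put

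$$
f_n(x)=\int\frac{\mathbf 1_{B(y,1/n)}(x)}{m(B(y,1/n))}\,d\mu(y).
$$

Then $\|f_n\|_1\le|\mu|(X)$ and $[f_n-\mu]_\ell\le|\mu|(X)/(n\ell)$. By Theorem 1 and Lemma 8, $S_tf_n$ is a Cauchy sequence in $L^1$ for every $t>0$. Its limit is a solution by Lemma 9. The second bound in (3.1) passes to the limit, so the datum is $\mu$. This proves part 1.

The map $\mu\mapsto f_n$ is linear and preserves positivity and mass. So part 2 follows from Propositions 7 and 10.

A narrowly convergent sequence of signed measures is bounded in total variation and uniformly tight [Bo, Section 8.6]. By the Arzelà–Ascoli theorem, $[\mu_n-\mu]_\ell\to0$ for every $\ell$. Part 3 now follows from Theorem 1 and Lemma 8.

If $\mu(X)=\nu(X)$, then

$$
[\mu-\nu]_\ell\le\int\min\{2,\,d(x,o)/\ell\}\,d|\mu-\nu|(x)\longrightarrow0\qquad\text{as }\ell\to\infty.
$$

Theorem 1 with $R_0=\infty$ gives part 4. ∎

For Theorem 3 we take $F(x,\xi)=|\xi|_x$ and $R_0=1$, so that all constants depend only on $K,N$. The case of a one-point space, or of a one-point limit, is trivial. We use two known facts, which hold on $\mathrm{CD}(K,\infty)$ spaces and hence here.

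**(a)** [G1], [AGS1, Theorem 9.3]. If $\nu=fm\in\mathcal P_2(X)$ has finite entropy, there is exactly one curve $t\mapsto\mathcal H_t\nu$ that starts at $\nu$, is locally absolutely continuous on $[0,\infty)$, and satisfies (1.3) for $0\le s<t$. If $f\in L^2$, its density is the $L^2$ gradient flow of the Cheeger energy.

**(b)** [GMS, Sections 4 and 5]. Let $X_n\to X_\infty$ as in Theorem 3. Every $\nu\in\mathcal P_2(X_\infty)$ of finite entropy is a $W_2$-limit of measures $\nu^n\in\mathcal P_2(X_n)$ whose entropies converge to that of $\nu$. For every such sequence and every $t>0$, $\mathcal H^n_t\nu^n\to\mathcal H^\infty_t\nu$ in $W_2$.

*Proof of Theorem 3.*

*Step 1. Finite entropy.* We claim that $\mathcal H_t(fm)=(S_tf)\,m$ whenever $fm\in\mathcal P_2(X)$ has finite entropy. For bounded $f$ this is (a). In general, let $f_n$ be $\min\{f,n\}$ normalized to mass one. Then $f_n\to f$ in $L^1$, in $W_2$ and in entropy. Pass to the limit by Proposition 10 and by (b) for a constant sequence of spaces.

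*Step 2. Uniqueness.* Let $\mu_t=u(t)m$ be a gradient flow starting from $\mu$. By (a) and Step 1, $u(s+t)=S_tu(s)$ for all $s,t>0$. So $u$ is a solution in the sense of Definition 1, with datum $\mu$. Theorem 2 gives $u(t)=H_t\mu$.

*Step 3. Existence.* Let $u(t)=H_t\mu$ and $t\le1$. Put $\phi=\min\{d(\cdot,o),R\}$ and $y(t)=\int\phi^2u(t)$. By (1.2),

$$
|y'|\le C\sqrt y\,\Big(\int u\,n_u^2\Big)^{1/2}.
$$

Summing (4.1) over dyadic intervals with the Cauchy–Schwarz inequality, we get $\int_0^t(\int u\,n_u^2)^{1/2}\le C\sqrt t$. Letting $R\to\infty$ gives

$$
\Big(\int d(\cdot,o)^2\,u(t)\Big)^{1/2}\le\Big(\int d(\cdot,o)^2\,d\mu\Big)^{1/2}+C\sqrt t.
$$

So $u(t)m\in\mathcal P_2(X)$. By (3.1), $u(t)m\to\mu$ narrowly as $t\to0$, and the moment bound upgrades this to convergence in $W_2$.

Next let $r=c_0\sqrt t/4$. By (2.5), $u(x,t)\le C/m(B(x,r))$. Applying (D) along a geodesic, we get

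$$
m(B(x,r))\ge C_D^{-1-d(x,o)/r}\,m(B(o,r)).
$$

Thus $\log_+u(x,t)$ grows at most linearly in $d(x,o)$, and $\operatorname{Ent}(u(t)m)<\infty$. The entropy does not take the value $-\infty$ on $\mathcal P_2(X)$, because volume grows at most exponentially. By Step 1, $u(s+t)m=\mathcal H_t(u(s)m)$ for all $s\in(0,1]$ and $t>0$. Hence $u(t)m$ is a gradient flow starting from $\mu$.

This proves part 1. Part 2 follows from Theorem 1, where we take $R_0=\infty$ if $K\ge0$.

*Step 4. Varying spaces.* Fix $t,\varepsilon>0$, and put $\ell=\sqrt{\min\{t,1\}}$. Choose $\delta>0$ with $\varpi(\delta)\le\varepsilon$; this choice is the same for all the spaces. By Step 3, for small $s$ the measure $\nu^\infty=\mu^\infty_s$ has finite entropy and satisfies $[\nu^\infty-\mu^\infty]_\ell<\delta$. Take $\nu^n\to\nu^\infty$ as in (b).

Bounded Lipschitz functions extend from $X_n$ to $Y$ with the same bounds. So $[\,\cdot\,]_\ell$ can be computed in $Y$, where it metrizes narrow convergence of probability measures. Hence $[\nu^n-\mu^n]_\ell<\delta$ for large $n$. By Theorem 1, Lemma 8 and Step 1,

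$$
|\mu^n_t-\mathcal H^n_t\nu^n|(Y)\le\varepsilon\qquad\text{for all large } n\text{ and for } n=\infty.
$$

By (b), $\limsup_n[\mu^n_t-\mu^\infty_t]_1\le2\varepsilon$. Since $\varepsilon$ is arbitrary, part 3 follows. ∎
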